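\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[The fuzzy sphere phase]{Exact free energy and stability threshold of the fuzzy sphere in the Yang--Mills--Chern--Simons matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three random Hermitian matrices with the Yang--Mills--Chern--Simons action, at fixed coupling and in an arbitrarily large box. We prove that the one-loop effective potential of the fuzzy sphere becomes exact as the size $N$ of the matrices grows, and that a metastable round sphere exists if and only if the coupling exceeds $(8/3)^3$. This gives the predicted radius and energy of the fuzzy sphere phase. As a consequence, the sphere survives local dynamics for a time at least $\exp(N^{2-o(1)})$.
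\end{abstract}

\maketitle

\section{Introduction and results}

Matrix integrals with a commutator interaction have been studied extensively as models in which a geometry is formed by noncommuting variables \cite{IKKT}. The basic example consists of three traceless Hermitian $N\times N$ matrices with the weight $e^{-S}$, where
\begin{equation}\label{action0}
S=N\tr\Big(-\frac14\sum_{a,b}[A_a,A_b]^2+\frac{2i\alpha}{3}\sum_{a,b,c}\epsilon_{abc}A_aA_bA_c\Big).
\end{equation}
This action comes from the work of Myers \cite{My} and Alekseev, Recknagel and Schomerus \cite{ARS}; see also \cite{IKTW}. One of its critical points is the fuzzy sphere $A_a=\alpha L_a$ \cite{Ma}, where the $L_a$ generate the irreducible representation of $\mathfrak{su}(2)$.

Azuma, Bal, Nagao and Nishimura \cite{ABNN} found by simulation that the sphere persists when $\alpha\sqrt N$ is larger than about $2.1$ and collapses otherwise. They also observed that one-loop calculations appear to be exact for large $N$. Perturbation theory \cite{CDY,ANN} gives the threshold $(8/3)^{3/4}$. Delgadillo-Blando, O'Connor and Ydri \cite{DOY} derived from it a specific heat diverging with exponent $1/2$, and suggested that the model may have an exact solution. To our knowledge, none of these predictions has been proved. The action is not convex, and the coupling is of order one at the threshold.

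We prove here the predicted free energy, threshold, radius and energy. The sphere is never the equilibrium state at fixed $\alpha\sqrt N$, so the results concern a restricted ensemble, as in the numerical study \cite{ODV}. Above the threshold we show that this ensemble keeps away from the boundary of the neighborhood which defines it.

\subsection{The three-matrix ensemble}
Let $\tau=N^{-1}\tr$. We write $\|\cdot\|$ for the operator norm and $\|x\|_2^2=\sum_a\tau(x_a^*x_a)$ for a tuple of matrices. Put
\[
t=\alpha^4N^2,\qquad A_a=\frac{\alpha N}{2}x_a,\qquad b_1=-\frac{iN}{2}[x_2,x_3],
\]
and define $b_2,b_3$ cyclically. Then \eqref{action0} becomes
\begin{equation}\label{action}
S(x)=N^2\Big(\frac t8\|b\|_2^2-\frac t6\,\tau(x\cdot b)\Big).
\end{equation}
We fix $t>0$ and an arbitrary $M>1$, and work in the box
\[
\Omega=\{x:\ \tr x_a=0,\ \ \|e\cdot x\|\le M\text{ for all unit vectors }e\in\R^3\}.
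\]
For $\mathcal A\subset\Omega$ let $Z(\mathcal A)=\int_{\mathcal A}e^{-S}dx$, where $dx$ is the Euclidean volume of the form $\sum_a\tr x_a^2$. Set $\P[\mathcal A]=Z(\mathcal A)/Z(\Omega)$.

\subsection{Spheres and the effective potential}
Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$ in $\R^3$, and $\sigma=\sigma_1$. It is characterized by the property that its projection on every line is uniform on $[-r,r]$. With $W_1$ the Wasserstein distance, we therefore define
\[
d(x,r)=\sup_{|e|=1}W_1\big(\text{spectral distribution of }e\cdot x,\ \mathrm{Unif}[-r,r]\big)
\]
and $\cB(r,\eps)=\{x\in\Omega: d(x,r)\le\eps\}$. By the Hoffman--Wielandt inequality, $d(\cdot,r)$ is $1$-Lipschitz for $\|\cdot\|_2$.

The one-loop potential of $n$ coincident spheres and its lower envelope are
\[
F_{t,n}(r)=t\Big(\frac{n^2r^4}{8}-\frac{nr^3}{6}\Big)+\log r,\qquad F_t(r)=\min_{n\in\Z}F_{t,n}(r).
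\]
For $4/9<r<4/3$ the minimum is attained only at $n=1$. The critical points of $F_{t,1}$ solve
\begin{equation}\label{phi}
r^3(1-r)=2/t,
\end{equation}
and the left side has maximum $27/256$ at $r=3/4$. Let $t_c=(8/3)^3$. If $t\le t_c$, every $F_{t,n}$ is strictly increasing, and so is $F_t$. If $t>t_c$, then \eqref{phi} has a unique solution $\phi=\phi(t)$ in $(3/4,1)$, and $F_t''(\phi)>0$.

\subsection{Main results}
Throughout, $N$ is large and the positive constants $c,C$ may depend on $t,r,M$. We put
\[
\eps_N=(\log N)^{-150},\qquad
\Lambda_N=-\frac72\log N-\log t+\frac12\log(512\pi^3)+\frac54 .
\]
We have not optimized the exponents. Our first result is the exactness of the one-loop potential, for every coupling and every radius.

\begin{thm}\label{thm:free}
Let $t>0$ and $0<r<M$. For $N^{-1/3}\le\eps\le\eps_N$,
\[
-N^{-c}\le\frac1{N^2}\log Z(\cB(r,\eps))-\Lambda_N+F_t(r)\le C\eps^{1/30}\log^2N+N^{-c}.
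\]
\end{thm}

This alone does not give a phase, since the sphere could deform or shed eigenvalues. The next theorem shows that neither happens before the radial instability.

\begin{thm}\label{thm:stable}
\begin{enumerate}
\item[(a)] Let $t>t_c$. There are $a,c>0$ such that
\[
\P\big[d(x,\phi)>u\ \big|\ \cB(\phi,\eps_N)\big]\le e^{-cN^2u^2},\qquad u\ge N^{-a}.
\]
Under this conditional law we have, in probability and in expectation,
\[
\tau(x\cdot x)\to\phi^2,\qquad \frac{S}{N^2}\to\frac34-\frac{t\phi^3}{24}.
\]
\item[(b)] Suppose that $r\in(0,M)$ is not a local minimum of $F_t$, which is the case for every $r$ when $t\le t_c$. Then for every $a>0$,
\[
\P\big[d(x,r)\le N^{-a}\ \big|\ \cB(r,\eps_N)\big]\le e^{-cN^2\eps_N^3}.
\]
\end{enumerate}
\end{thm}

Call a Markov chain on $\Omega$ \emph{local} if it preserves $\P$ and each step has $\|\cdot\|_2$-length at most $\eps_N/2$. Metropolis and heat bath updates of a bounded number of entries are examples.

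\begin{thm}\label{thm:life}
Let $t>t_c$. A local chain started from $\P[\,\cdot\mid\cB(\phi,\eps_N)]$ leaves $\cB(\phi,\eps_N)$ within $T$ steps with probability at most $Te^{-cN^2\eps_N^2}$.
\end{thm}

\begin{rmk*}
The limiting energy $\mathcal S(t)=3/4-t\phi^3/24$ tends to $5/12$ as $t\downarrow t_c$. The associated specific heat is
\[
\mathcal S-t\mathcal S'=\frac34+\frac1{4(4\phi-3)},
\]
which diverges like $(t-t_c)^{-1/2}$. These are the predictions of \cite{DOY}. We do not prove convergence of the variance of $S$, or the finite size exponents of \cite{ODV}.
\end{rmk*}

\begin{rmk*}
The set where all $\|x_a\|\le N^{-1/2}$ has volume at least $(c/N)^{3N^2}$, and $S\le CN^2$ on it. Hence $\P[\cB(r,\eps_N)]\le (C/\sqrt N)^{N^2}$ by Theorem \ref{thm:free}. Thus $t_c$ is the limit of metastability, in the sense of Penrose and Lebowitz \cite{PL}, and not a point of coexistence.
\end{rmk*}

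\subsection{Joint spectral densities}\label{sec:joint}
We now attach a density and a vector field on $\R^3$ to a triple of matrices. Let $\Omega'=\{x\in\Omega:\|b\|_2\le\log N\}$. Since $|\tau(x\cdot b)|\le\sqrt3M\|b\|_2$,
\begin{equation}\label{large}
Z(\Omega\setminus\Omega')\le e^{-cN^2\log^2N}.
\end{equation}
The following lemma is a version of results of Glebsky \cite{Gl} and Filonov and Kachkovskiy \cite{FK}.

\begin{lem}\label{lem:comm}
For $x\in\Omega'$ there is a commuting triple $\tilde x\in\Omega$ with $\|x-\tilde x\|_2\le N^{-1/10}$.
\end{lem}

\begin{proof}
The commutators have $\|\cdot\|_2$-norm at most $k=2N^{-1}\log N$. Cut $\R$ into intervals of length $k^{1/3}$ with a uniformly random offset. Round the eigenvalues $\lambda_i$ of $x_1$ to the midpoints, and delete the entries of $x_2,x_3$ which join different intervals. Entry $(i,j)$ is deleted with probability at most $k^{-1/3}|\lambda_i-\lambda_j|$. By the Cauchy--Schwarz inequality, the triple moves by $O(k^{1/3})$ for some offset.

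Now $x_1$ commutes with $x_2$ and $x_3$, the norms are still bounded, and $\|[x_2,x_3]\|_2=O(k^{1/3})$. Repeating the step with $x_2$ gives a commuting triple within $O(k^{1/9})$ of $x$. Let $\tilde x$ be the diagonal part of the original $x$ in a joint eigenbasis of this triple.
\end{proof}

We use the Weyl calculus \cite{An}, in which $f(y)=\int\hat f(p)e^{ip\cdot y}dp$ is sent to $f(x)=\int\hat f(p)e^{ip\cdot x}dp$. By the Paley--Wiener theorem, for $x\in\Omega$ this matrix valued distribution is supported in $\{|y|\le M\}$. Let $B_r$ be the centered ball of radius $r$, let $B=B_{M+1}$, and let $|f|_5$ be the $C^5$ norm on $B$. Duhamel's formula gives, for $x,x'\in\Omega$,
\begin{equation}\label{weyl}
\begin{gathered}
\|f(x)\|\le C|f|_5,\qquad \|f(x)-f(x')\|_2\le C|f|_5\|x-x'\|_2,\\
\|[x_a,f(x)]\|_2\le C|f|_5\|b\|_2/N.
\end{gathered}
\end{equation}

We fix three scales
\[
\delta=N^{-a_0},\qquad\eta=\delta^2,\qquad\kappa=\delta^3.
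\]
The absolute constant $a_0>0$ is so small that each error of the form $\delta^{-C}N^{-1/10}$ below is at most $\delta^{10}$. A quantity is \emph{negligible} if it is $O(N^{-c})$. Let $\psi\ge0$ be a standard radial mollifier supported in $B_\kappa$. For $x\in\Omega'$ define
\[
\mu(y)=\frac{\tau(\psi(x-y))+\kappa\1_B(y)/|B|}{1+\kappa},\qquad J(y)=\tau(b\,\psi(x-y)).
\]
Let $\tilde\mu$ be the joint spectral distribution of $\tilde x$. By \eqref{weyl}, $\tau(\psi(x-y))=\psi*\tilde\mu(y)+O(\delta^{10})$. Thus $\mu$ is a probability density with mean zero, and
\begin{equation}\label{mu}
(1+\kappa)\mu\ge\psi*\tilde\mu+c\kappa\quad\text{on }B,\qquad W_1(\mu,\tilde\mu)\le C\kappa.
\end{equation}
Moreover,
\begin{equation}\label{dW}
d(x,r)\le W_1(\mu,\sigma_r)+C\kappa,\qquad W_1(\mu,\sigma_r)\le C\big(d(x,r)^{1/5}+\kappa\big).
\end{equation}
The first bound follows from \eqref{mu}. For the second, $\tau(e^{ip\cdot x})$ differs from the characteristic function of $\sigma_r$ by at most $|p|\,d(x,r)$. So $|\tau(f(x))-\int f\,d\sigma_r|\le C|f|_5\,d(x,r)$, and we mollify a Lipschitz test function at scale $d(x,r)^{1/5}$.

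Each component of $p\times b$ is a multiple of some $[x_a,p\cdot x]$, so $p\times\tau(be^{ip\cdot x})=0$. Hence $J$ is curl free. Writing $v=J/\mu$, we obtain a smooth function $\omega$, compactly supported in $B$, with
\[
-\nabla\omega=4\pi J=4\pi v\mu.
\]
We set
\begin{equation}\label{betaV}
\beta=\int|v|^2d\mu,\qquad V=\tau(x\cdot b)=\int y\cdot v\,d\mu=\frac3{4\pi}\int\omega\,dy.
\end{equation}
Finally, we use the regularized logarithmic energy
\[
\ell_\eta(y)=\tfrac12\log(|y|^2+\eta^2),\qquad I_\eta(\mu)=\iint\ell_\eta(y-y')\,d\mu\,d\mu .
\]
With $\iota=\log2-\frac12$ we have $I_0(\sigma_r)=\iota+\log r$.

\subsection{Comments and related works}
\subsubsection{}
Austing and Wheater \cite{AW} proved that the integral of $e^{-S}$ converges without a box for each $N\ge4$. Guionnet and Maurel-Segala \cite{GM} studied confining matrix models, including a commutator model of two matrices, when the temperature tends to zero after $N\to\infty$. In our results the temperature is fixed. None of the limits depends on $M$, but the proofs use that $M$ is finite.

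\subsubsection{}
The logarithmic attraction between eigenvalues is familiar from one-loop calculations \cite{HNT,St}. The integer used in Lemma \ref{lem:int} is the index of Berenstein and Dzienkowski \cite{BD}; see also Loring \cite{Lo}. We need a formula for it which holds on average, with no spectral gap. The expansion in spherical harmonics in Section 3 goes back to Fuglede's work on the isoperimetric inequality \cite{Fu}.

\subsubsection{}
There is a heuristic reason to let $\eps_N$ tend to zero. If a fraction $\theta$ of the eigenvalues collapses to a point, the cost is of order $\theta N^2$ and the gain in entropy is of order $\theta^2N^2\log N$. So a neighborhood of fixed size should not trap the system, and the logarithm of the lifetime should be of order $N^2/\log N$. We do not prove this.

\section{Proof of Theorem \ref{thm:free}}

We first show that $\omega$ is nearly integer valued. We then integrate out the entries of $x_1,x_2$ which join distant eigenvalues of $x_3$.

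\begin{lem}\label{lem:int}
Uniformly on $\Omega'$, the quantity $\int\dist(\omega,\Z)\,dy$ is negligible.
\end{lem}

\begin{proof}
Let $\Sigma_a$ be the Pauli matrices, and put
\[
D=\sum_a\Sigma_a\otimes(x_a-y_a),\qquad Q=\sum_a(x_a-y_a)^2,\qquad U=\frac2N\sum_a\Sigma_a\otimes b_a .
\]
Then $D^2=Q-U$ and $\tr U^2=8\|b\|_2^2/N$. For almost every $y$ the matrix $D$ is invertible, and then $n(y)=\frac12\tr\sgn D$ is an integer. We shall show that $n-\omega$ is negligible in $L^1(B)$. For $s>0$ write $R=(Q+s^2)^{-1}$ and $G=(D^2+s^2)^{-1}$, so that $G=R+GUR$.

We begin with the operator inequality
\begin{equation}\label{dia}
\int_{\R^3}R^2\,dy\le\pi^2/s,
\end{equation}
which is proved like the diamagnetic inequality. Each Trotter product approximating $e^{-\lambda Q}$ has the form $\E[e^{-iy\cdot W}\mathcal U]$. Here $W$ is a Gaussian vector of covariance $2\lambda I$, and $\mathcal U$ is a random unitary matrix which does not depend on $y$. The Fourier transform of $e^{-q|y|^2}$ is positive, so
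\[
\Big\|\int e^{-q|y|^2}e^{-\lambda Q}dy\Big\|\le\int e^{-q|y|^2}\,\E e^{-iy\cdot W}dy\le(\pi/\lambda)^{3/2}.
\]
Letting $q\downarrow0$ and integrating against $\lambda e^{-\lambda s^2}d\lambda$ gives \eqref{dia}. In particular,
\begin{equation}\label{UR}
\int\tr(UR^2U)\,dy\le\frac{C\log^2N}{Ns}.
\end{equation}

Let $s_0=N^{-1/2}$. Choose a function $\chi$, bounded independently of $N$, with $\chi=0$ on $(0,s_0)$, $\chi=1$ on $(2s_0,\infty)$ and $\int(1-\chi)ds=\int s^2(1-\chi)ds=0$. Expansion in $1/\lambda$ shows that
\[
\Big|\sgn\lambda-\frac2\pi\int_0^\infty\frac{\lambda\chi(s)\,ds}{\lambda^2+s^2}\Big|\le\frac{Cs_0^4}{(\lambda^2+s_0^2)^2}.
\]
At $s=s_0$ we have $s_0^4\tr G^2\le2s_0^4\tr R^2+2\tr(UR^2U)$, whose integral in $y$ is $O(N^{-1/2}\log^2N)$. Hence $n=\frac1\pi\int\chi\tr(DG)\,ds$ up to a negligible error in $L^1$.

Since $\tr(DR)=0$, we have
\[
\tr(DG)=4T_s+\tr(DG\,UR\,UR),\qquad T_s=\sum_a\tau\big(b_aR(x_a-y_a)R\big).
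\]
The last trace is at most $s^{-1}\tr(UR^2U)$ in modulus. By \eqref{UR}, its integral over $y$ and $s>s_0$ is negligible. Next, $|T_s|^2\le\tau(R)\sum_a\tau(b_aR^2b_a)$, and \eqref{dia} gives $\int_B\tau(R)\,dy\le Cs^{-1/2}$. Therefore $\int_B|T_s|\,dy\le Cs^{-3/4}\log N$, and the range $s<\kappa$ is negligible too.

For $s\ge\kappa$ we replace $x$ by $\tilde x$ in $R(x_a-y_a)R$. This changes $T_s$ by $O((s^{-4}+s^{-6})N^{-1/10}\log N)$. Up to a negligible error in $L^1(B)$ we arrive at
\[
n(y)=\tau\big(b\cdot K_\kappa(\tilde x-y)\big),\qquad K_\kappa(z)=\frac4\pi\int_\kappa^\infty\frac{z\,ds}{(|z|^2+s^2)^2}.
\]
Both $K_\kappa$ and $\psi*K_0$ are within $C\kappa\log(1/\kappa)$ of $K_0(z)=z/|z|^3$ in $L^1(B_{2M+1})$. Computing the trace in an eigenbasis of $\tilde x$, we may thus replace $K_\kappa$ by $\psi*K_0$. By \eqref{weyl} we may then replace $\tilde x$ by $x$. The result is $\int J(z)\cdot K_0(z-y)\,dz=\omega(y)$.
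\end{proof}

We use integrality only through the following estimate.

\begin{lem}\label{lem:round}
Let $O$ be a ball or a spherical annulus whose radii and width are bounded above and below. If $p=\int_O|\nabla\omega|$ and $\gamma=\int_O\dist(\omega,\Z)$ are small, then $\int_O|\omega-n|\le C(p^{3/2}+\gamma)$ for some $n\in\Z$.
\end{lem}

\begin{proof}
Let $\bar\omega$ be the mean of $\omega$ and $O'=\{|\omega-\bar\omega|>1/8\}$. The Sobolev--Poincar\'e inequality gives $\int_{O'}(1+|\omega-\bar\omega|)\le Cp^{3/2}$. At some point outside $O'$, $\omega$ is within $1/8$ of an integer $n$. Then $|\bar\omega-n|\le1/4$, and $|\omega-n|=\dist(\omega,\Z)$ outside $O'$.
\end{proof}

Let $\hat b=(\psi*v)(x)$, which we regard as the smooth part of $b$.

\begin{lem}\label{lem:split}
On $\Omega'$ we have $\beta+\|\hat b\|_2^2\le C\log^2N$ and
\[
\|b\|_2^2\ge\beta+\|b-\hat b\|_2^2-N^{-c}.
\]
If $x,x+\xi\in\Omega'$ and $\|\xi\|_2\le N^{-9/10}$, then the values of $\hat b$ (in $\|\cdot\|_2$) and of $I_\eta(\mu)$ at these two points differ negligibly.
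\end{lem}

\begin{proof}
By definition, $\tau(b\cdot\hat b)=\int v\cdot J\,dy=\beta$. We have $|v|\le\delta^{-C}$, so \eqref{weyl}, Jensen's inequality and \eqref{mu} give
\[
\|\hat b\|_2\le\|\psi*v\|_{L^2(\tilde\mu)}+N^{-c}\le\sqrt{(1+\kappa)\beta}+N^{-c}.
\]
The first two assertions follow.

For the last one, let $f=\psi(\cdot-y)$. The change of $b$ is a sum of terms $N[x_a,\xi_c]$ and $N[\xi_a,\xi_c]$. Since $\tau([x_a,\xi_c]f(x))=\tau(\xi_c[f(x),x_a])$, it follows from \eqref{weyl} that $J(y)$ changes by at most $C|f|_5(\|\xi\|_2\log N+N\|\xi\|_2^2)$. Thus $\mu,J,v$ and $\hat b$ all change by $O(\delta^{-C}N^{-1/2})$.
\end{proof}

Suppose now that $x\in\Omega'$ and $x_3=\operatorname{diag}(h_1,\dots,h_N)$. Call a pair $(i,j)$ \emph{near} if $|h_i-h_j|\le\delta$, and \emph{far} otherwise. Let $\nu N^2$ be the number of near pairs; thus $\nu\ge1/N$. Let $\mathcal F$ be the space of Hermitian triples $\xi=(\xi_1,\xi_2,0)$ supported on far pairs. If $\xi\in\mathcal F$ and $\|\xi\|_2\le N^{-9/10}$, then $\|\xi_a\|\le N^{-2/5}$. Hence
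\begin{equation}\label{lin}
\|b(x+\xi)-b(x)-\mathcal L\xi\|_2\le N^{-3/10},
\end{equation}
where $\mathcal L$ is the differential of $b$ at $x$. We have $N^2\frac t8\|\mathcal L\xi\|_2^2=g\cQ_x(\xi)$, where $g=tN^3/32$ and, in the unnormalized Hilbert--Schmidt norm,
\[
\cQ_x(\xi)=\|[x_3,\xi_1]\|_{\rm HS}^2+\|[x_3,\xi_2]\|_{\rm HS}^2+\|[x_1,\xi_2]-[x_2,\xi_1]\|_{\rm HS}^2 .
\]

\begin{lem}\label{lem:det}
Up to an error $O(\nu\log N+N^{-c})$,
\[
\frac1{N^2}\log\int_{\mathcal F}e^{-g\cQ_x}d\xi=\log\frac\pi g-I_\eta(\mu)-\frac1{N^2}\sum_{i,j}\ell_\eta(h_i-h_j).
\]
\end{lem}

\begin{proof}
The integral equals $(\pi/g)^{(1-\nu)N^2}\det(\cQ_x|_{\mathcal F})^{-1/2}$. We make three changes in $N^{-2}\log\det$. First, $\cQ_x\ge\delta^2$ on $\mathcal F$, so adding $\eta^2$ to the form costs $O(\delta^2)$. Second, the spectrum of $\cQ_x+\eta^2$ on all Hermitian pairs lies in $[\eta^2,C]$. By interlacing, passing from $\mathcal F$ to this space costs $O(\nu\log N)$. Third, replacing $x$ by $\tilde x$ changes the operator by $O(N^{-1/10})$ in the normalized Hilbert--Schmidt norm, and costs $O(\eta^{-2}N^{-1/10})$.

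In an eigenbasis of $\tilde x$ the form splits into $2\times2$ blocks. If $z$ is the difference of two joint eigenvalues, the corresponding determinant is $(z_3^2+\eta^2)(|z|^2+\eta^2)$. Since $\ell_\eta$ is $\eta^{-1}$-Lipschitz, the lemma follows from \eqref{mu} and the Hoffman--Wielandt inequality.
\end{proof}

Weyl's integration formula for $x_3$ contributes the factor $c_N\prod_{i\ne j}|h_i-h_j|$, where $c_N=e^{O(N\log N)}(2\pi)^{N^2/2}/\prod_{j\le N}j!$. By Stirling's formula,
\begin{equation}\label{const}
N^{-2}\log c_N+\log(\pi/g)=\Lambda_N+\iota+O(N^{-c}).
\end{equation}
Let $\Pi=\mu\otimes\mu\{|y-y'|\le\sqrt\delta\}$. For a large constant $C_0$, define on $\Omega'$
\[
\Phi(x)=\frac t8\beta-\frac t6V+I_\eta(\mu)-\iota-C_0\Pi\log N .
\]

\begin{lem}\label{lem:upper}
For every Borel set $\mathcal A\subset\Omega'$,
\[
N^{-2}\log Z(\mathcal A)\le\Lambda_N-\inf_{\mathcal A}\Phi+N^{-c}.
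\]
\end{lem}

\begin{proof}
Put $H(x)=I_\eta(\mu)-\iota-\frac t8\|b-\hat b\|_2^2$. We claim that
\begin{equation}\label{claim}
\int_{\Omega'}e^{N^2(H-C_0\nu\log N)}dx\le e^{N^2(\Lambda_N+N^{-c})}.
\end{equation}
The integrand is unitarily invariant. Diagonalize $x_3$, and fix its eigenvalues and the near entries of $x_1,x_2$. Suppose that this fiber contains a point $x'\in\Omega'$. Its other points in $\Omega'$ are of the form $x'+\xi$ with $\xi\in\mathcal F$ and $\|\xi\|_2\le4(N\delta)^{-1}\log N$. By Lemma \ref{lem:split} and \eqref{lin},
\[
H(x'+\xi)\le I_\eta(\mu')-\iota-\tfrac t8\|\mathcal L\xi+b'-\hat b'\|_2^2+N^{-c},
\]
where primes refer to $x'$. Removing the shift $b'-\hat b'$ can only increase the Gaussian integral over $\mathcal F$, and Lemma \ref{lem:det} then applies. Its last term absorbs the Vandermonde factor, up to $e^{O(N\log N)}$. The variables that we fixed range over a set of volume at most $N^{C\nu N^2}$. With \eqref{const}, this proves \eqref{claim}.

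The set $\Omega'$, the measure $dx$ and the function $H$ are invariant under $SO(3)$. By Jensen's inequality, \eqref{claim} remains true when $\nu$ is replaced by its average over rotations. By \eqref{mu} this average is at most
\[
\int\mu\otimes\mu\{|e\cdot(y-y')|\le2\delta\}\,d\sigma(e)+C\kappa/\delta\le\Pi+C\sqrt\delta .
\]
Finally, Lemma \ref{lem:split} gives $-S/N^2\le-\Phi+H-C_0\Pi\log N+N^{-c}$.
\end{proof}

\begin{lem}\label{lem:rough}
Let $x\in\Omega'\cap\cB(r,\eps)$ with $\eps\le\eps_N$, and put $\Theta=\eps^{1/30}\log^2N+N^{-c}$ with $c$ small. There is an integer $n$ such that
\[
\|\omega-n\1_{B_r}\|_{L^1}\le C\Theta,\qquad\beta\ge n^2r^4-C\Theta,
\]
\[
\Phi(x)\ge F_{t,n}(r)+\frac t8(\beta-n^2r^4)-C\Theta .
\]
\end{lem}

\begin{proof}
Let $\lambda=(\eps^{1/5}+\delta)^{1/2}$, so that $W_1(\mu,\sigma_r)\le C\lambda^2$ by \eqref{dW}. Every ball of radius $\sqrt\lambda$ has mass at most $C\lambda$. In particular, $\Pi\le C\lambda$. The difference $\ell_\lambda-\ell_\eta$ is at most $\lambda$ outside $B_{\sqrt\lambda}$ and at most $C\log N$ inside it. Therefore
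\[
I_\eta(\mu)\ge I_\lambda(\mu)-C\lambda\log N\ge\iota+\log r-C\lambda\log N .
\]

The mass outside the shell $\{||y|-r|\le\lambda\}$ is $O(\lambda)$, so the integral of $|\nabla\omega|$ there is $O(\sqrt\lambda\log N)$. Apply Lemmas \ref{lem:int} and \ref{lem:round} in $B_{r-\lambda}$ and in $B_{M+2}\setminus B_{r+\lambda}$. In the second domain the integer is $0$, because $\omega$ vanishes outside $B$. Let $n$ be the integer in the first domain. Sobolev's inequality gives $\|\omega\|_{L^{3/2}}\le C\log N$. Hence $|n|\le C\log N$, and the integral of $|\omega|$ over the shell is $O(\lambda^{1/3}\log N)$. We obtain
\[
\|\omega-n\1_{B_r}\|_{L^1}+|V-nr^3|\le C\lambda^{1/3}\log N+N^{-c}.
\]
By \eqref{betaV} and the Cauchy--Schwarz inequality, $\beta\ge V^2/\int|y|^2d\mu\ge n^2r^4-C\Theta$. The bound for $\Phi$ follows from these estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
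The upper bound follows from \eqref{large} and Lemmas \ref{lem:upper} and \ref{lem:rough}.

For the lower bound choose $n\ge0$ with $F_t(r)=F_{t,n}(r)$. If $n\ge1$, let $x^0$ be a direct sum of $n$ triples $2rL/N_j$, with irreducible representations of dimensions $N_j=N/n+O(1)$ and with $L_3$ diagonal. If $n=0$, let $x^0$ be diagonal, its joint eigenvalues being $N$ evenly spread points of the sphere of radius $r$, recentered. In both cases
\[
d(x^0,r)=O(N^{-1/2}),\qquad N^{-2}S(x^0)=F_t(r)-\log r+O(N^{-1}).
\]
Move the eigenvalues of $x_3^0$ and the near entries of $x_1^0,x_2^0$ by at most $N^{-3}$ each, keeping the traces zero and the eigenvalues $N^{-10}$-separated. The resulting triples $x'$ have $\nu=O(\delta)$, and these variables fill a volume at least $N^{-C\delta N^2}$. Moreover, $S(x')=S(x^0)+O(N)$. Up to negligible errors, $I_\eta(\mu')=\iota+\log r$ by \eqref{dW}, and
\[
N^{-2}\sum_{i\ne j}\log|h_i-h_j|=N^{-2}\sum_{i,j}\ell_\eta(h_i-h_j).
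\]

By Markov's inequality, the symmetric set $\{\xi\in\mathcal F:g\cQ_{x'}(\xi)\le2N^2\}$ carries at least half of the integral in Lemma \ref{lem:det}. On this set $\|\xi\|_2\le C/(N\delta)$, so $x'+\xi\in\cB(r,N^{-1/3})$. By \eqref{lin} and the identity $\tau(x\cdot b)=3\tau(x_3b_3)$,
\[
S(x'+\xi)=S(x')+g\cQ_{x'}(\xi)+(\text{a linear function of }\xi)+O(N^{2-c}).
\]
Jensen's inequality allows us to drop the linear term. Lemma \ref{lem:det} and \eqref{const} now give the lower bound.
\end{proof}

\section{Stability of the round sphere}

The main step toward Theorem \ref{thm:stable} is an inequality for measures on $\R^3$, in which no matrices appear. We consider a probability density $\mu$, a vector field $v\in L^2(\mu)$ and a smooth function $\omega$ such that
\begin{enumerate}
\item[(i)] $\mu$ and $\omega$ are supported in a fixed ball $B_{M_1}$;
\item[(ii)] $-\nabla\omega=4\pi v\mu$;
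\item[(iii)] $\int\omega\,dy=4\pi/3$ and $\int y\,\omega\,dy=0$.
\end{enumerate}
We write $\beta=\int|v|^2d\mu$, $\gamma=\int\dist(\omega,\Z)\,dy$ and
\[
E=\int\big(|v-y|^2+(|y|-1)^2\big)d\mu+\sqrt\gamma .
\]

\begin{lem}\label{lem:stab}
Let $k$ range over a compact subset of $(2\iota,\infty)$, and put $L=\log(1/\eta)$. If $\eta$ and $EL^2$ are small enough, then
\begin{equation}\label{stab}
k(\beta-1)+I_\eta(\mu)-\iota\ge cE-C\sqrt\gamma .
\end{equation}
Moreover, $W_1(\mu,\sigma)\le C\sqrt E$, and $\mu\otimes\mu\{|y-y'|\le s\}\le C(s^2+E^2)$ for all $s>0$.
\end{lem}

The number $2\iota=0.386\ldots$ is the gain per unit mass from moving eigenvalues to the center. In our application $k=t\phi^4/8+o(1)$, and $t\phi^4/8=\phi/(4(1-\phi))>3/4$.

\begin{proof}
Let $\zeta>0$ be a small constant, to be fixed at the end. We take $\eta$ and $EL^2$ small in terms of $\zeta$. Constants are independent of $\zeta$ unless it appears as a subscript, and $X\simeq Y$ means $|X-Y|\le C\zeta E$. Thus $O_\zeta(E^{5/4})\simeq0$ and $O_\zeta(E^{3/2}L)\simeq0$. Write
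\[
y=\rho\theta,\quad|\theta|=1,\qquad h=\rho-1,\qquad v=(1-w)\theta+v_\perp,\qquad u=(1-w)/\rho^2,
\]
with $v_\perp\perp\theta$. Norms and inner products of functions of $\theta$ refer to $\sigma$.

\smallskip
\emph{Step 1. Flux through a shell.}
The integral of $1+|v|^2$ over $\{|h|>\zeta^2\}$ is $O_\zeta(E)$. By Lemma \ref{lem:round} and $\gamma\le E^2$, the function $\omega$ is within $O_\zeta(E^{3/2})$ in $L^1$ of an integer $n$ on $B_{1-\zeta^2}$, and of $0$ outside $B_{1+\zeta^2}$. Choose $\zeta'\in[\zeta^2,2\zeta^2]$ so that
\[
\epsilon(\theta)=|\omega((1-\zeta')\theta)-n|+|\omega((1+\zeta')\theta)|
\]
has $L^1$ norm $O_\zeta(E^{3/2})$. Let $A=\{|h|\le\zeta'\}$. On $A$,
\begin{equation}\label{u}
1-u=w+2h+O\big(|h|(|w|+|h|)\big).
\end{equation}
Let $m\sigma$ be the angular marginal of $\mu|_A$, and let a bar denote the conditional mean under $\mu|_A$ given $\theta$. By (ii), for a smooth function $f(\rho)$,
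\[
m\,\overline{fu}=-\int_{1-\zeta'}^{1+\zeta'}f\,\partial_\rho\omega\,d\rho .
\]
With $f=1$ we get $\int_Au\,d\mu=n+O_\zeta(E^{3/2})$. The left side is $1+O(\sqrt E)$, so $n=1$. Integration by parts now gives
\begin{equation}\label{flux}
m\,\overline{fu}=f(1)+\int_{1-\zeta'}^{1+\zeta'}f'(\rho)(\omega-\1_{B_1})(\rho\theta)\,d\rho+O(\epsilon(\theta)).
\end{equation}
Taking $f=1,\rho^3,\rho^4-1$ and using (iii), we obtain, up to $O_\zeta(E^{3/2})$,
\begin{equation}\label{mom}
\int_Au\,d\mu=\int_A\rho^3u\,d\mu=1,\qquad\int_A(\rho^4-1)u\,\theta\,d\mu=0 .
\end{equation}

Define
\[
P=\int_{A^c}(1+|v|^2)d\mu,\qquad T=\int_A|v_\perp|^2d\mu,\qquad X=\int_A(h-\bar h)^2d\mu .
\]
By \eqref{mom}, $\beta-1\simeq P+\int_A\big(|v|^2+1-\frac23(2\rho^3+1)u\big)d\mu$. Since $(2\rho+\rho^{-2})/3=1+h^2+O(|h|^3)$, this gives
\begin{equation}\label{beta}
\beta-1\simeq P+T+\int_A(w^2-2h^2)\,d\mu .
\end{equation}
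Likewise $\frac13(\rho^3-1)u=h-hw-h^2+O(|h|(h^2+w^2))$, so that
\begin{equation}\label{logrho}
\int_A\log\rho\,d\mu\simeq\int_A\big(hw+\tfrac12h^2\big)d\mu .
\end{equation}

\smallskip
\emph{Step 2. The angular density.}
By \eqref{flux},
\begin{equation}\label{m}
m-1=m(1-\bar u)+O(\epsilon),\qquad\|m-1\|_{L^1}\le C\sqrt E .
\end{equation}
Let $\cG=\{\theta:|m-1|\le\zeta\}$. Outside $\cG$ we have $|m-1|\ge\zeta(1+m)/3$, and hence $1+m\le C\zeta^{-2}m(1-\bar u)^2+C\epsilon/\zeta$. Consequently,
\begin{equation}\label{bad}
\int_{\cG^c}(1+m)\,d\sigma\le C\zeta^{-2}E .
\end{equation}
The bound on $W_1(\mu,\sigma)$ follows from \eqref{m}. The restriction of $\mu$ to $\{y\in A:\theta\in\cG\}$ gives mass at most $Cs^2$ to each ball of radius $s$, and the remaining mass is $O_\zeta(E)$. This proves the last assertion of the lemma.

\smallskip
\emph{Step 3. A Poincar\'e inequality.}
We claim that
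\begin{equation}\label{poin}
\int_Ah^2d\mu\le X+\frac T6+C\zeta E .
\end{equation}
Put $f=\bar h\1_{\cG}$ and $Y(\theta)=\int_{1-\zeta'}^{1+\zeta'}(\omega-\1_{B_1})(\rho\theta)\,d\rho$. By \eqref{bad} and $|h|\le2\zeta^2$, we have $\int_Ah^2d\mu\simeq X+\|f\|_{L^2}^2$. By \eqref{flux}, $Y=m\,\overline{hu}+O(\epsilon)$, so $\langle Y,f\rangle\simeq\|f\|_{L^2}^2$. The same formula and \eqref{mom} show that the components of $Y$ of degrees $0$ and $1$ are $O(E)$.

Let $q$ have mean zero, with $-\Delta_{S^2}q$ equal to the part of $f$ of degree at least $2$. Then $\langle Y,f\rangle\simeq\langle\nabla Y,\nabla q\rangle$. The spectrum of the Laplacian and elliptic regularity give
\[
\|\nabla q\|_{L^2}\le\|f\|_{L^2}/\sqrt6,\qquad\|\nabla q\|_{L^\infty}\le C\|f\|_{L^4}\le CE^{1/4}.
\]
By (ii), $\nabla Y=-m\,\overline{v_\perp/\rho}$. Its $L^2$ norm on $\cG$ is at most $(1+C\zeta)\sqrt T$. Its $L^1$ norm on $\cG^c$ is $O_\zeta(E)$, by \eqref{bad} and the Cauchy--Schwarz inequality. Hence $\|f\|_{L^2}^2\le\sqrt{T/6}\,\|f\|_{L^2}+C\zeta E$, and \eqref{poin} follows.

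\smallskip
\emph{Step 4. The logarithmic energy.}
Let $p=\mu(A^c)$, so that $p\le P$ and $p=O_\zeta(E)$. For $y,y'\in A$, the identity $|y-y'|^2=\rho\rho'|\theta-\theta'|^2+(h-h')^2$ gives
\begin{equation}\label{kernel}
\ell_\eta(y-y')\ge\frac12\log(\rho\rho')+\ell_{\eta/2}(\theta-\theta')+\frac{(h-h')^2}{8(|\theta-\theta'|^2+\zeta^2)} .
\end{equation}
We integrate over $A\times A$. The first term is given by \eqref{logrho}. In the third term, the conditional mean of $(h-h')^2$ given $\theta,\theta'$ is at least the conditional variance of $h$. By \eqref{m}, this term contributes at least $cX\log(1/\zeta)$.

On spherical harmonics of degree $l\ge1$, the kernel $-\log|\theta-\theta'|$ has eigenvalue $1/(2l(l+1))\le1/4$. The formula
\[
-2\ell_\eta(z)=\int_0^\infty\big(e^{-s(|z|^2+\eta^2)}-e^{-s}\big)\frac{ds}s
\]
shows that the corresponding eigenvalues of $-\ell_{\eta/2}$ lie in $[0,1/4]$. So the second term of \eqref{kernel} contributes $(1-p)^2I_{\eta/2}(\sigma)-\|m-1\|_*^2$, where the seminorm $\|\cdot\|_*$ satisfies
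\[
\|\cdot\|_*^2\le\tfrac14\|\cdot\|_{L^2}^2,\qquad\|\cdot\|_*^2\le CL\|\cdot\|_{L^1}^2 .
\]
By \eqref{m} and \eqref{bad}, $m-1$ differs from $m(1-\bar u)\1_{\cG}$ by $O_\zeta(E)$ in $L^1$. In view of \eqref{u}, the second term therefore contributes at least
\[
\iota-2\iota p-\frac14\int_A(w+2h)^2d\mu-C\zeta E .
\]

The set $A^c\times A^c$ contributes at least $-Lp^2\simeq0$. For the mixed terms, fix $z\in B_{M_1}$ and let $k_z(\theta)=\min_{|h|\le\zeta'}\ell_\eta(\rho\theta-z)$. If $|\theta-z|\ge\zeta$, then $k_z\ge\log|\theta-z|-C\zeta$. On the remaining cap, $k_z\ge\log(\frac12|\theta-z/|z||)$, whose integral over the cap is at least $-C\zeta$. The function $\int\log|\theta-z|\,d\sigma(\theta)$ is radial and subharmonic on $\R^3$ and vanishes at $0$, so it is nonnegative. Thus $\int k_z\,d\sigma\ge-C\zeta$. Since $|k_z|\le CL$, \eqref{m} gives $\int k_zm\,d\sigma\ge-C\zeta$. The mixed terms are thus at least $-C\zeta p$.

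When we add these estimates, the terms $hw$ cancel, and
\begin{equation}\label{I}
I_\eta(\mu)-\iota\ge-(2\iota+C\zeta)P-\int_A\Big(\frac{w^2}4+\frac{h^2}2\Big)d\mu+cX\log\frac1\zeta-C\zeta E .
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
By \eqref{beta}, \eqref{poin} and \eqref{I}, the left side of \eqref{stab} is at least
\begin{multline*}
(k-2\iota-C\zeta)P+\Big(k-\frac14\Big)\int_Aw^2d\mu+\Big(\frac{2k}3-\frac1{12}\Big)T\\
+\Big(c\log\frac1\zeta-2k-\frac12\Big)X-C\zeta E .
\end{multline*}
Since $k>2\iota>1/4$, all four coefficients exceed a positive constant independent of $\zeta$ when $\zeta$ is small. On the other hand, \eqref{poin} gives
\[
E\le C\Big(P+\int_Aw^2d\mu+T+X\Big)+\sqrt\gamma+C\zeta E .
\]
Fixing $\zeta$ small enough proves \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(a) We first show that on $\Omega'\cap\cB(\phi,\eps_N)$,
\begin{equation}\label{growth}
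\Phi(x)\ge F_t(\phi)+c\,d(x,\phi)^2-N^{-c}.
\end{equation}
Lemma \ref{lem:rough} applies with $\Theta\asymp(\log N)^{-3}$. If $\Phi(x)>F_t(\phi)+\Theta$, there is nothing to prove. Otherwise $n=1$, because $3/4<\phi<1$, and $\beta=\phi^4+O(\Theta)$. Also $s=V^{1/3}$ equals $\phi+O(\Theta)$, and the barycenter $z$ of $\omega$ is $O(\Theta)$.

Pass to the coordinate $(y-z)/s$, and replace $v$ by $v/s^2$ and $\eta$ by $\eta/s$. Then (i)--(iii) hold, and $\gamma$ is negligible by Lemma \ref{lem:int}. In the new variables, $\int|v-y|^2d\mu=\beta-2+\int|y|^2d\mu$. Together with \eqref{dW}, this gives $E=O(\Theta)$, so $EL^2\to0$. We apply Lemma \ref{lem:stab} with $k=ts^4/8$ and return to the original variables:
\begin{align*}
\Phi(x)&\ge F_{t,1}(s)+cE-C(\delta+E^2)\log N-N^{-c}\\
&\ge F_t(\phi)+c(s-\phi)^2+cE-N^{-c}.
\end{align*}
The lemma also shows that $\mu$ is within $C\sqrt E$ in $W_1$ of the translate of $\sigma_s$ by $z$. Since $\mu$ has mean zero, $|z|\le C\sqrt E$. Hence $d(x,\phi)\le C(\sqrt E+|s-\phi|+\kappa)$ by \eqref{dW}, and \eqref{growth} follows.

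Now apply Lemma \ref{lem:upper} to the part of $\Omega'\cap\cB(\phi,\eps_N)$ where $d(x,\phi)>u$. Add \eqref{large} and divide by the lower bound of Theorem \ref{thm:free}. If $a$ is small and $N^{-a}\le u\le\eps_N$, the negligible errors are absorbed by $cu^2$. This proves the tail bound, and the limit of $\tau(x\cdot x)$ follows.

For the energy we keep the set $\cB(\phi,\eps_N)$ fixed and apply Theorem \ref{thm:free} at the couplings $t$ and $(1+\lambda)t$, where $\lambda>-1$. This gives
\[
\frac1{N^2}\log\E\big[e^{-\lambda S}\,\big|\,\cB(\phi,\eps_N)\big]\to-\lambda t\Big(\frac{\phi^4}8-\frac{\phi^3}6\Big)-\log(1+\lambda).
\]
The limit is differentiable at $0$. By Chernoff's bound and convexity, $S/N^2$ converges in probability and in expectation to $1+t(\phi^4/8-\phi^3/6)$. By \eqref{phi}, this equals $3/4-t\phi^3/24$.

(b) We may assume that $a\le1/3$. There is an $n$ with $F_{t,n}(r)=F_t(r)$ such that $r$ is not a local minimum of $F_{t,n}$. The positive zeros of
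\[
rF_{t,n}'(r)=1-\tfrac t2(nr^3-n^2r^4)
\]
have multiplicity at most two. So one of the radii $r'=r\pm\eps_N/2$ satisfies $F_t(r')\le F_t(r)-c\eps_N^3$. Since $\cB(r',N^{-1/3})\subset\cB(r,\eps_N)$, Theorem \ref{thm:free} gives
\[
\frac{Z(\cB(r,N^{-a}))}{Z(\cB(r,\eps_N))}\le\exp\big(-N^2(c\eps_N^3-N^{-c'})\big)
\]
for some $c'>0$ depending on $a$. This proves (b).
\end{proof}

\section{Lifetime of the sphere}

The last theorem follows from Theorem \ref{thm:stable} by the standard bottleneck argument for restricted ensembles; compare \cite{PL}.

\begin{proof}[Proof of Theorem \ref{thm:life}]
Write $\cB=\cB(\phi,\eps_N)$. The initial law is bounded by $\P/\P[\cB]$. Since the chain preserves $\P$, the same is true of its law at every later time. The function $d(\cdot,\phi)$ is $1$-Lipschitz, so just before its first exit the chain is in the set $\{\eps_N/2<d(x,\phi)\le\eps_N\}$. The probability of an exit within $T$ steps is therefore at most
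\[
T\,\P\big[d(x,\phi)>\eps_N/2\ \big|\ \cB\big]\le Te^{-cN^2\eps_N^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Yu. Alekseev, A.~Recknagel, and V.~Schomerus. Brane dynamics in background fluxes and non-commutative geometry. \emph{J. High Energy Phys.}, 05:010, 2000.

\bibitem{An} R.~F.~V. Anderson. The Weyl functional calculus. \emph{J. Funct. Anal.}, 4:240--267, 1969.

\bibitem{AW} P.~Austing and J.~F. Wheater. Adding a Myers term to the IIB matrix model. arXiv:hep-th/0310170.

\bibitem{ABNN} T.~Azuma, S.~Bal, K.~Nagao, and J.~Nishimura. Nonperturbative studies of fuzzy spheres in a matrix model with the Chern--Simons term. \emph{J. High Energy Phys.}, 05:005, 2004.

\bibitem{ANN} T.~Azuma, K.~Nagao, and J.~Nishimura. Perturbative dynamics of fuzzy spheres at large $N$. \emph{J. High Energy Phys.}, 06:081, 2005.

\bibitem{BD} D.~Berenstein and E.~Dzienkowski. Matrix embeddings on flat $\R^3$ and the geometry of membranes. \emph{Phys. Rev. D}, 86:086001, 2012.

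\bibitem{CDY} P.~Castro-Villarreal, R.~Delgadillo-Blando, and B.~Ydri. A gauge-invariant UV-IR mixing and the corresponding phase transition for $U(1)$ fields on the fuzzy sphere. \emph{Nuclear Phys. B}, 704:111--153, 2005.

\bibitem{DOY} R.~Delgadillo-Blando, D.~O'Connor, and B.~Ydri. Geometry in transition: a model of emergent geometry. \emph{Phys. Rev. Lett.}, 100:201601, 2008.

\bibitem{FK} N.~Filonov and I.~Kachkovskiy. A Hilbert--Schmidt analog of Huaxin Lin's theorem. arXiv:1008.4002.

\bibitem{Fu} B.~Fuglede. Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. \emph{Trans. Amer. Math. Soc.}, 314:619--638, 1989.

\bibitem{Gl} L.~Glebsky. Almost commuting matrices with respect to normalized Hilbert--Schmidt norm. arXiv:1002.3082.

\bibitem{GM} A.~Guionnet and \'E.~Maurel-Segala. Matrix models at low temperature. arXiv:2210.05239.

\bibitem{HNT} T.~Hotta, J.~Nishimura, and A.~Tsuchiya. Dynamical aspects of large $N$ reduced models. \emph{Nuclear Phys. B}, 545:543--575, 1999.

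\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa, and A.~Tsuchiya. A large-$N$ reduced model as superstring. \emph{Nuclear Phys. B}, 498:467--491, 1997.

\bibitem{IKTW} S.~Iso, Y.~Kimura, K.~Tanaka, and K.~Wakatsuki. Noncommutative gauge theory on fuzzy sphere from matrix model. \emph{Nuclear Phys. B}, 604:121--147, 2001.

\bibitem{Lo} T.~A. Loring. $K$-theory and pseudospectra for topological insulators. \emph{Ann. Physics}, 356:383--416, 2015.

\bibitem{Ma} J.~Madore. The fuzzy sphere. \emph{Classical Quantum Gravity}, 9:69--87, 1992.

\bibitem{My} R.~C. Myers. Dielectric-branes. \emph{J. High Energy Phys.}, 12:022, 1999.

\bibitem{ODV} D.~O'Connor, B.~P. Dolan, and M.~Vachovski. Critical behaviour of the fuzzy sphere. arXiv:1308.6512.

\bibitem{PL} O.~Penrose and J.~L. Lebowitz. Rigorous treatment of metastable states in the van der Waals--Maxwell theory. \emph{J. Stat. Phys.}, 3:211--236, 1971.

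\bibitem{St} H.~C. Steinacker. String states, loops and effective actions in noncommutative field theory and matrix models. \emph{Nuclear Phys. B}, 910:346--373, 2016.

\end{thebibliography}

\end{document}
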